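\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ctl}{\ensuremath{\mathrm{CTL}^*}}
\newcommand{\atl}{\ensuremath{\mathrm{ATL}^*}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Base}{\mathbf{B}}
\newcommand{\Full}{\mathbf{BL}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\name}{\mathit{name}}
\newcommand{\wild}{\mathit{wild}}
\newcommand{\step}{\mathit{step}}
\newcommand{\rep}{\mathit{repeat}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\coal}[1]{\langle\!\langle #1\rangle\!\rangle}
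\newcommand{\mypara}[1]{\par\medskip\noindent\emph{\textbf{#1.}}\ }

\title{One Path Too Few:\\
Rogue Models and the Axiomatization of \ctl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The temporal logics LTL and CTL are axiomatized by a few schemata together with
modus ponens and generalization. For their common extension \ctl{}, the complete
Hilbert system given by Reynolds in 2001 has an additional rule, which adds fresh
atoms that record the run of an automaton. This left open whether \ctl{} has a
finite axiomatization of the ordinary kind.

We prove that it does not. No finite set of axiom schemata and schematic rules
derives exactly the valid formulas, even if the rules are only required to
preserve validity. The same holds for the strategic logic \atl{}, for every
number of agents. The proof relaxes the semantics by allowing some paths to be
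missing. It exhibits rogue models that refute a simple fairness law and that no
rule of bounded size can tell apart from standard models.

We also show that infinitely many ordinary axioms do suffice. They all express
one principle, limit closure, stated once for each first-order definable language
of finite words that is closed under concatenation. The resulting system is
complete for \ctl{} with modus ponens and generalization as its only rules.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Temporal logics are the usual language for specifying reactive systems, and
their basic theory is well developed. For linear temporal logic (LTL) and
computation tree logic (CTL) we have decision procedures, and we also have short
lists of axioms from which every valid formula follows~\cite{GPSS80,EH85}. Such a
list tells us which principles a deductive tool must implement in order to miss
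nothing.

The picture is less clear once linear and branching time are combined. Validity
remains decidable, but natural candidate axiomatizations turn out to be
incomplete. When a candidate fails, one would like to know whether it lacks one
more axiom or whether every candidate of its kind must fail.

\subsection*{Full Computation Tree Logic and Limit Closure}

Full computation tree logic, \ctl{}~\cite{EH86}, extends LTL with the path
quantifiers $\A$ and $\E$. The difficulty in axiomatizing it is \emph{limit
closure}: if every finite prefix of a sequence of states is part of a path, then
the sequence is itself a path. Without this property the logic has a simple
complete calculus, due to Stirling~\cite{Stirling92}.

Reynolds~\cite{Reynolds01} obtained a complete calculus for \ctl{} by making two
additions. One is an axiom schema for limit closure. The other is the
\emph{auxiliary atoms} (AA) rule, which allows a proof to assume that some fresh
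atoms describe the states of a deterministic automaton. This is not an ordinary
rule. It has a freshness condition, and it has a different form for each
automaton. Reynolds later showed that no such rule is needed when past operators
are added to the language~\cite{Reynolds05}.

\mypara{The Research Questions}
Does \ctl{} itself have a finite axiomatization by ordinary schemata and rules?
To our knowledge this has been unresolved since~\cite{Reynolds01}. If the answer
is negative, is there at least one intelligible family of axioms that can take the
place of the AA rule?

\begin{quote}
\emph{We show that the AA rule can be replaced by limit-closure axioms, and that
no finite set of ordinary axioms and rules can replace it.}
\end{quote}

\subsection*{Weak Semantics and Rogue Models}

Our approach comes from the study of separation logic by Elad, Murali and
Shoham~\cite{EMS26}. They analyze a proof mechanism by keeping the syntax of the
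logic and enlarging its class of models. If the mechanism is sound for the larger
class, then a counter-model in that class, which they call a \emph{rogue model},
shows that a valid formula is out of its reach. If the mechanism is also complete
for the larger class, then rogue models account for all of its failures.

We use both directions, with structures in which some paths are missing. For the
negative result, the mechanism is not known in advance. We therefore need a class
of rogue models for which \emph{every} small validity-preserving rule is sound.
For the positive result, we start from a calculus that is complete for the weak
semantics, and add axioms until every weak model of a formula can be turned into
a standard one.

\subsection*{Main Contributions}

\mypara{1. No Finite Axiomatization of \ctl{} (Section~\ref{sec:rogue})}
Consider the valid formulas
\begin{equation}
\label{eq:lambda}
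\Lambda_n \;=\;
\A\G(\E\X q_1\wedge\dots\wedge\E\X q_n)\;\to\;
\E(\G\F q_1\wedge\dots\wedge\G\F q_n).
\end{equation}
We prove that validity-preserving axioms and rules with at most $m$ subformulas
each cannot derive $\Lambda_n$ when $n>2^{2^m}$. Their variables may range over
arbitrary path formulas, and the rules need not be sound in any individual model.

\mypara{2. No Finite Axiomatization of \atl{} (Section~\ref{sec:atl})}
The same construction applies to the alternating-time logic \atl{}~\cite{AHK02},
over any nonempty finite set of agents.

\mypara{3. A Complete Calculus without the AA Rule (Section~\ref{sec:limit})}
We give a limit-closure schema $\LC_L$ for each first-order definable language
$L$ of finite words with $LL\subseteq L$. We prove that Stirling's calculus
together with these schemata is complete for \ctl{}.

\medskip
Proofs are deferred to Appendix~\ref{sec:proofs}.

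\section{Overview}
\label{sec:overview}

This section uses one family of examples to show how a missing path defeats a
calculus, and what is needed to restore completeness.

\subsection{Limit Closure}

Reynolds's limit-closure schema is
\begin{equation}
\label{eq:reynolds}
\A\G\bigl(\E x\to\E\X(\E y\U\E x)\bigr)\;\to\;
\bigl(\E x\to\E\G(\E y\U\E x)\bigr).
\end{equation}
It says that if we can always return to $\E x$ through states that satisfy
$\E y$, then some path does so forever. The path is obtained by concatenating
infinitely many finite segments.

The formula $\Lambda_n$ is valid for a similar reason: go to a $q_1$-state, then
to a $q_2$-state, and so on in a round-robin. Here, however, the next segment
depends on which atom is due. The AA rule can record this in fresh atoms.

\subsection{Rogue Cliques}

Let $K_n$ have the states $1,\dots,n$ and all transitions, including loops. The
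atom $q_i$ holds at state $i$ only. Let $K_n^-$ be the same structure, except
that path quantifiers ignore the paths that visit every state infinitely often.
For $n\ge2$, the antecedent of $\Lambda_n$ holds in $K_n^-$ and its consequent
fails.

Already $K_2^-$ satisfies all instances of~\eqref{eq:reynolds}, because a path
may stay at its first state forever. Hence Reynolds's calculus without the AA rule
does not derive $\Lambda_2$. We could add $\Lambda_2$ as a schema. But in $K_3^-$
a path may alternate between any two states, so the new schema holds there for
all state formulas in place of $q_1,q_2$, while $\Lambda_3$ fails.

To see that this never ends, take any valid schema and any instance of it in
$K_n^-$. The schema has boundedly many subformulas. If $n$ is large, two states
$a\neq b$ therefore offer the same combinations of truth values for these
subformulas. We now put the missing paths back, and let each of them behave like
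the path in which $a$ is replaced by $b$. That path avoids $a$, so it is not
missing. The restored paths offer nothing new at any state, and their behaviour is
definable. So the instance in $K_n^-$ behaves like another instance in the
standard structure $K_n$, where it is true.

Rules take more work. To use a rule that only preserves validity, we must make
its premises true in \emph{all} standard structures. We therefore remove paths
from every structure that contains a copy of the clique, and carry out the repair
uniformly.

\subsection{Restoring the Missing Paths}

The round-robin becomes memoryless if we treat a whole round as one segment. Let
$L$ be the set of finite words in which each $q_i$ occurs. If from every
reachable state some segment spells a word of $L$, then some path spells a word
of $L^\omega$. This is limit closure for $L$, and it excludes $K_n^-$.

Axioms of this form exclude every rogue counter-model. Given a weak model of a
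formula, we try to unravel it into a tree whose new limit paths are harmless. If
this is impossible, an opponent can force a harmful path using finite memory.
From the opponent's strategy we extract a language $L$, and limit closure for $L$
shows that the weak model already contained a harmful path. This is a
contradiction.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Full computation tree logic.}
Formulas are given by
\[
\alpha ::= \top\mid p\mid\neg\alpha\mid\alpha\wedge\alpha\mid\X\alpha\mid
\alpha\U\alpha\mid\A\alpha ,
\]
where $p$ is an atom. We use the usual Boolean abbreviations, and write
$\F\alpha=\top\U\alpha$, $\G\alpha=\neg\F\neg\alpha$ and
$\E\alpha=\neg\A\neg\alpha$. A \emph{state formula} is a Boolean combination of
$\top$, atoms and formulas $\A\alpha$.

A \emph{standard structure} $N$ consists of a set of states, a transition
relation in which every state has a successor, and a set of true atoms at each
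state. A path is an infinite sequence $\pi=\pi_0\pi_1\cdots$ of states that
follows the transitions, and $\pi^j$ denotes its suffix $\pi_j\pi_{j+1}\cdots$.
Formulas are evaluated on paths. An atom holds on $\pi$ if it is true at $\pi_0$.
The formula $\X\alpha$ holds if $\alpha$ holds on $\pi^1$. The formula
$\alpha\U\beta$ holds if $\beta$ holds on some $\pi^j$ and $\alpha$ holds on
$\pi^i$ for all $i<j$. The formula $\A\alpha$ holds if $\alpha$ holds on every
path from $\pi_0$. The truth of a state formula depends only on $\pi_0$. A
formula is \emph{valid} if it holds on all paths of all standard structures.

\paragraph{Words and games.}
In Section~\ref{sec:limit} we use four classical facts; see~\cite{Thomas90} for a
survey. Alphabets are finite, and \emph{definable} means definable in first-order
logic over the ordered positions of a word. Two words are $d$-equivalent if they
satisfy the same first-order sentences of quantifier rank at most $d$.
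\begin{enumerate}
\item[(W1)] A set of infinite words is definable iff it is the set of models of
an LTL formula~\cite{Kamp68,GPSS80}. Such sets are $\omega$-regular.
\item[(W2)] There are finitely many $d$-equivalence classes of nonempty finite
words, and each is definable. Finite and infinite concatenations of
$d$-equivalent factors are $d$-equivalent~\cite{Rosenstein82}.
\item[(W3)] If $L$ is a definable set of nonempty finite words and
$LL\subseteq L$, then $L^\omega$ is definable~\cite{Thomas79,Thomas90}.
\item[(W4)] In a two-player game on a finite graph with an $\omega$-regular
winning condition, one of the players has a winning strategy with finite
memory~\cite{BL69}.
\end{enumerate}

\section{Calculi and a Weak Semantics}
\label{sec:weak}

Since our main theorem is about all calculi, we first fix what a calculus is.

\begin{definition}[Calculus]
\label{def:calculus}
A \emph{schema} is a formula built from variables of three sorts, which range
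over formulas, state formulas and atoms, respectively. An \emph{instantiation}
$\sigma$ maps each variable to a formula of its sort, and $\sigma\psi$ is the
resulting instance of the schema $\psi$.

A \emph{rule} consists of finitely many premises and one conclusion, all of them
schemata. An \emph{axiom} is a rule with no premises. The \emph{size} of a rule
is the number of its distinct subschemata. A rule is \emph{admissible} if every
instance with valid premises has a valid conclusion. A \emph{calculus} is a set of
rules, and a derivation is a finite sequence of formulas, each obtained from
earlier ones by an instance of a rule.
\end{definition}

If a calculus derives exactly the valid formulas, then all its rules are
admissible. The definition covers modus ponens, generalization, induction rules,
and axioms restricted to atoms. A separate substitution rule is unnecessary when
state variables are used in place of atoms. The AA rule is not covered, because
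of its freshness condition.

Next we drop limit closure from the semantics. The resulting structures are known
as \emph{bundled} structures~\cite{Emerson83,Stirling92,Reynolds01}.

\begin{definition}[Weak structure]
A \emph{weak structure} $M$ consists of a set of states, a set of true atoms at
each state, and a set of infinite sequences of states, called the \emph{paths of
$M$}, such that:
\begin{enumerate}
\item every state is the first state of some path;
\item every suffix of a path is a path;
\item (fusion) if $\pi$ and $\rho$ are paths and $\pi_j=\rho_0$, then
$\pi_0\cdots\pi_{j-1}\rho$ is a path.
\end{enumerate}
Formulas are evaluated as before, with $\A$ ranging over the paths of $M$.
\end{definition}

Every standard structure is a weak structure. We call the other weak structures
\emph{rogue}.

Let $\Base$ be the following finite calculus. It contains a standard complete
calculus for LTL, with modus ponens and generalization for $\G$ as its
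rules~\cite{GPSS80}, whose variables now range over all formulas. It also contains
the S5 axioms and generalization for $\A$, the axiom $p\to\A p$ for atoms $p$, and
the axiom $\A\X x\to\X\A x$. The weak semantics characterizes this calculus.

\begin{theorem}[Stirling~\cite{Stirling92}; see also~\cite{Reynolds01}]
\label{thm:stirling}
A formula is derivable in $\Base$ iff it holds on all paths of all weak
structures.
\end{theorem}

\section{Rogue Models: No Finite Axiomatization}
\label{sec:rogue}

We now construct a class of weak structures that refutes $\Lambda_n$ and for
which all small admissible rules are sound. Fix $n\ge2$ and a finite set $P$ of
atoms containing $q_1,\dots,q_n$. A formula is \emph{over $P$} if all its atoms
are in $P$.

\subsection{Pruned Structures}

The following formulas recognize copies of the clique and the paths to be removed.
The index $i$ ranges over $1,\dots,n$.
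\[
\name_i = q_i\wedge\bigwedge_{p\in P\setminus\{q_i\}}\neg p,
\qquad
\chi = \A\G\Bigl(\bigl(\textstyle\bigvee_i\name_i\bigr)\wedge
\bigwedge_i\E\X\,\name_i\Bigr),
\]
\[
\wild = \F\chi\wedge\textstyle\bigwedge_i\G\F\,\name_i .
\]

\begin{definition}[Pruning]
Let $N$ be a standard structure. A state that satisfies $\chi$ in $N$ is a
\emph{clique state}, and its \emph{colour} is the unique $i$ for which it
satisfies $\name_i$. A path is \emph{wild} if it satisfies $\wild$ in $N$, and
\emph{tame} otherwise. The \emph{pruned structure} $N^-$ has the states and atoms
of $N$, and its paths are the tame paths of $N$.
\end{definition}

Every successor of a clique state is a clique state, and a clique state has
successors of all colours. A path from a clique state thus has a \emph{colour
sequence}, which is a path of $K_n$. The structure $K_n^-$ of
Section~\ref{sec:overview} is the pruning of $K_n$.

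Let $\alpha^-$ be the translation that commutes with all connectives except $\A$,
and satisfies
\[
(\A\alpha)^-=\A(\neg\wild\to\alpha^-).
\]
It fixes atoms and maps state formulas to state formulas.

\begin{claim}
\label{clm:pruning}
Let $N$ be a standard structure and $\pi$ a tame path.
\begin{enumerate}
\item[(a)] $N^-$ is a weak structure.
\item[(b)] $N^-,\pi\models\alpha$ iff $N,\pi\models\alpha^-$.
\item[(c)] If $\pi$ starts at a clique state and has colour sequence $c$, and
$\alpha$ is over $P$, then $N^-,\pi\models\alpha$ iff $K_n^-,c\models\alpha$.
\end{enumerate}
\end{claim}

A wild path can be made tame by changing its course once it is inside the clique.
We need the effect of such a change to be expressible on the original path.

\begin{definition}[Graft]
Let $\pi$ be a path whose first clique state is $\pi_k$, and let $w$ be a path of
$K_n^-$ that starts with the colour of $\pi_k$. A \emph{$w$-graft} of $\pi$ is a
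path $\rho$ such that $\rho_0\cdots\rho_k=\pi_0\cdots\pi_k$ and $\rho^k$ has colour
sequence $w$.
\end{definition}

Grafts always exist, and they are tame.

\begin{claim}
\label{clm:graft}
For each formula $\alpha$ over $P$ and each path $w$ of $K_n^-$ there is a formula
$\alpha^w$ with the following property. For every standard structure $N$, every
path $\pi$ and every $w$-graft $\rho$ of $\pi$,
\[
N,\pi\models\alpha^w \iff N^-,\rho\models\alpha .
\]
\end{claim}

\subsection{Small Rules Are Sound for Pruned Structures}

The next claim is the core of the argument. It says that what a small rule sees
in pruned structures, it also sees in standard structures under a different
instantiation.

\begin{claim}
\label{clm:disguise}
Let $R$ be a rule of size at most $m$, let $n>2^{2^m}$, and let $\sigma$
instantiate the variables of $R$ with formulas over $P$. There is an
instantiation $\sigma'$ with the following property. For every standard structure
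$N$ there is a map $\pi\mapsto\pi^\circ$ from paths to tame paths, which fixes all
tame paths, such that
\[
N,\pi\models\sigma'\psi \iff N^-,\pi^\circ\models\sigma\psi
\]
for every path $\pi$ and every subschema $\psi$ of $R$.
\end{claim}

It is essential that $\sigma'$ does not depend on $N$. Because of this, a premise
that holds in all pruned structures under $\sigma$ becomes valid under $\sigma'$,
and we can appeal to admissibility.

\begin{theorem}[Soundness for pruned structures]
\label{thm:sound}
Let $R$ be an admissible rule of size at most $m$, and let $n>2^{2^m}$. If the
premises of an instance of $R$ over $P$ hold on all paths of all pruned
structures, then so does its conclusion.
\end{theorem}

Since $K_n^-$ refutes $\Lambda_n$, we obtain our main result.

\begin{theorem}[No finite axiomatization]
\label{thm:main}
A calculus whose rules are admissible and have size at most $m$ does not derive
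$\Lambda_n$ for any $n>2^{2^m}$. In particular, no finite calculus derives exactly
the valid formulas of \ctl{}.
\end{theorem}

Some presentations regard only state formulas as assertions, so that premises and
conclusions always instantiate to state formulas. The theorem applies to these
too, since $\Lambda_n$ is a state formula.

\subsection{From Paths to Strategies}
\label{sec:atl}

Fix a finite set $\mathit{Ag}$ of agents containing agent $1$. The logic
\atl{}~\cite{AHK02} replaces $\A$ by quantifiers $\coal{C}$ for
$C\subseteq\mathit{Ag}$. It is interpreted over concurrent game structures, in
which all agents choose actions simultaneously and their choices determine the
next state. The formula $\coal{C}\alpha$ holds at a state if the agents in $C$
have strategies, with perfect recall, all of whose outcomes satisfy $\alpha$. We
read $\A$ as $\coal{\emptyset}$ and $\E$ as $\coal{\mathit{Ag}}$, and define
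calculi as in Definition~\ref{def:calculus}.

The rogue semantics now gives agent $1$ control of the clique, and holds that
agent responsible for keeping the play tame.

\begin{theorem}
\label{thm:atl}
Theorem~\ref{thm:main} holds for \atl{} over $\mathit{Ag}$. In particular, no
finite calculus derives exactly the valid formulas of \atl{}.
\end{theorem}

\section{Limit-Closure Axioms: Soundness and Completeness}
\label{sec:limit}

By Theorem~\ref{thm:main}, a complete calculus for \ctl{} needs rules of unbounded
size. In this section we show that it is enough to state limit closure for
longer and longer segments.

\subsection{The Axioms}

Let $\Sigma_k$ be the alphabet of valuations of $p_1,\dots,p_k$. A \emph{loop
language} is a definable set $L$ of nonempty finite words over some $\Sigma_k$
such that $LL\subseteq L$. By (W1) and (W3) we can fix two LTL formulas for each
loop language:
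\begin{itemize}
\item $\step_L(p_1,\dots,p_k,p)$ says that some nonempty prefix spells a word of
$L$ in $p_1,\dots,p_k$, and that $p$ holds at the position right after it;
\item $\rep_L(p_1,\dots,p_k)$ defines $L^\omega$.
\end{itemize}

\begin{definition}[Limit closure for $L$]
Write $\E\bar x$ for the list $\E x_1,\dots,\E x_k$. The axiom $\LC_L$, in the
formula variables $x_1,\dots,x_k,y$, is
\[
\A\G\bigl(\E y\to\E\,\step_L(\E\bar x,\E y)\bigr)\wedge\E y
\;\to\;\E\,\rep_L(\E\bar x).
\]
The calculus $\Full$ consists of $\Base$ and the axioms $\LC_L$ for all loop
languages $L$.
\end{definition}

Schema~\eqref{eq:reynolds} corresponds to a single loop language. It consists of
the words that start with a $p_1$-letter and in which every letter satisfies
$p_1\vee p_2$.

\begin{theorem}[Soundness and completeness]
\label{thm:complete}
A formula is derivable in $\Full$ iff it is valid.
\end{theorem}

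For completeness we show that a formula has a standard model if it has a weak
model in which finitely many suitable instances of $\LC_L$ hold. The rest of this
section sets up that argument.

\subsection{Coherent Words}

Fix a formula $\varphi$. A \emph{type} is a set of subformulas of $\varphi$. For a
type $\tau$, let $\alpha_\tau$ be the conjunction of the members of $\tau$ and the
negations of the remaining subformulas. A \emph{letter} is a set of types. The
letter of a state in a weak structure is the set of types $\tau$ for which the
state satisfies $\E\alpha_\tau$. We identify letters with elements of $\Sigma_k$,
where $k$ is the number of types. The \emph{word} of a path is the sequence of
the letters of its states.

We can evaluate the subformulas of $\varphi$ on any infinite word $w$ of letters.
The connectives of LTL have their usual meaning. An atom $p$ holds if every type
in $w_0$ contains $p$, and $\A\psi$ holds if every type in $w_0$ contains $\psi$.
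Let $\tp(w)$ be the set of subformulas that hold on $w$. We call $w$
\emph{coherent} if $\tp(w^j)\in w_j$ for all $j$. Coherence is expressible in LTL,
so it is definable.

\begin{claim}
\label{clm:splice}
Let $M$ be a weak structure.
\begin{enumerate}
\item[(a)] If $w$ is the word of a path of $M$, then $\tp(w)$ is the set of
subformulas of $\varphi$ that hold on this path. In particular, $w$ is coherent.
\item[(b)] Let $uw$ be the word of a path of $M$, with $u$ finite. If $w'$ is
coherent and $w'_0=w_0$, then $uw'$ is coherent.
\end{enumerate}
\end{claim}

By part (b), finitely many segments can be joined safely. Only infinite
concatenations can be incoherent.

\subsection{From Weak Models to Standard Models}

Let $M$ be a weak structure with a state $s_0$ that satisfies $\E\varphi$.

\begin{definition}[Unravelling game]
Two players, Builder and Pathfinder, play infinitely many rounds, starting from
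the letter of $s_0$. A round from a letter $t$ has three moves.
\begin{enumerate}
\item Pathfinder names a type $\tau\in t$.
\item Builder plays the word $w$ of a path of $M$, with $w_0=t$ and
$\tp(w)=\tau$.
\item Pathfinder picks $j\ge1$. The round outputs $w_0\cdots w_{j-1}$, and the
next round starts from $w_j$.
\end{enumerate}
Builder wins if the concatenation of the outputs is coherent.
\end{definition}

Each round starts from the letter of some state, so Builder can always move.

\begin{claim}
\label{clm:tree}
If Builder has a winning strategy, then $\varphi$ holds on some path of a standard
structure.
\end{claim}

\begin{claim}
\label{clm:builder}
There is a finite set $\Gamma_\varphi$ of instances of the axioms $\LC_L$,
depending only on $\varphi$, such that Builder has a winning strategy whenever
$\Gamma_\varphi$ holds at all states of $M$.
\end{claim}

Together with Theorem~\ref{thm:stirling}, these two claims give
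Theorem~\ref{thm:complete}. Combining it with Theorem~\ref{thm:main} answers both
of our questions.

\begin{conclusion}
\ctl{} has a complete axiomatization whose only rules with premises are modus
ponens and generalization, namely $\Full$. Every calculus that derives exactly the
valid formulas has rules of unbounded size.
\end{conclusion}

\section{Related Work and Conclusion}
\label{sec:related}

The closest earlier work is Reynolds's axiomatization of
\ctl{}~\cite{Reynolds01}, which builds on Stirling's calculus~\cite{Stirling92}
and on Emerson's analysis of suffix, fusion and limit closure~\cite{Emerson83}.
The observation about $K_2^-$ in Section~\ref{sec:overview} is elementary and may
well have been made before. We know of no earlier result that excludes all finite
calculi, for \ctl{} or for \atl{}.

Several related logics do have finite axiomatizations, including
CTL~\cite{EH85}, ECTL~\cite{Kashima14} and ATL~\cite{GvD06}. None of them contains
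the formulas $\Lambda_n$. The past extension of \ctl{} contains them and is
finitely axiomatizable~\cite{Reynolds05}. This is consistent with our result,
since past formulas can record whose turn it is in the round-robin, and a future
formula cannot. Kaivola~\cite{Kaivola98} axiomatizes an extension of \ctl{} with
fixpoint operators. Satisfiability games~\cite{FLL13} and cyclic
proofs~\cite{ALM23} treat \ctl{} by imposing conditions on infinite plays or on
cycles. These systems lie outside Definition~\ref{def:calculus}.

The strategy of bounding a proof mechanism by a relaxed semantics, and of
explaining its failures by rogue models, is taken from Elad, Murali and
Shoham~\cite{EMS26}. Their rogue models have infinite heaps described in linear
arithmetic. The counter-models $K_n^-$ are finite graphs with an $\omega$-regular
set of paths. Using ever larger nonstandard structures to defeat every finite
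axiomatization is a classical pattern, as in Monk's theorem on relation
algebras~\cite{Monk64}. The additional step here is Claim~\ref{clm:disguise},
which handles path variables and rules that are merely admissible.

Our completeness proof also draws on known ideas. The letters are essentially the
colours of~\cite{Reynolds01}, and the unravelling game is a variant of the usual
emptiness game for tree automata. The axioms $\LC_L$ resemble the coinduction
principle for Streett's repeat operator~\cite{Streett82}. An infinite family of
limit-closure axioms also appears in Reynolds's work on Ockhamist
logic~\cite{Reynolds03}.

To conclude, a complete calculus for \ctl{} must either be infinite or use a
device beyond ordinary schematic rules, and infinitely many limit-closure axioms
are enough. We have not tried to optimize the bound $2^{2^m}$. For \atl{} we have
proved only the negative result, and we leave open whether a similar family of
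axioms is complete there.

\appendix
\section{Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Claim~\ref{clm:pruning}]
(a) Successors of clique states are clique states. So adding or deleting a finite
prefix does not affect whether a path is wild, which gives closure under suffixes
and fusion. To find a tame path from a given state, take any path from it. If it
meets a clique state, continue from there with a constant colour. The result is
tame because $n\ge2$.

(b) This follows by induction on $\alpha$, since suffixes of tame paths are tame
and $(\A\alpha)^-$ quantifies over exactly the tame paths.

(c) We use induction on $\alpha$. The colour of a state determines the atoms of
$P$, and the LTL connectives are immediate. For $\A$, note that the colour
sequences of the tame paths from a clique state of colour $i$ are exactly the
paths of $K_n^-$ from $i$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:graft}]
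Let $[\alpha]$ be $\top$ if $K_n^-,w\models\alpha$, and $\neg\top$ otherwise.
Define
\[
\alpha^w=(\chi\wedge[\alpha])\vee(\neg\chi\wedge\alpha^\dagger),
\]
where $\alpha^\dagger=\alpha^-$ if $\alpha$ is $\top$, an atom or of the form
$\A\beta$, and
\begin{gather*}
(\neg\beta)^\dagger=\neg\beta^w,\qquad
(\beta\wedge\gamma)^\dagger=\beta^w\wedge\gamma^w,\qquad
(\X\beta)^\dagger=\X\beta^w,\\
(\beta\U\gamma)^\dagger=
(\neg\chi\wedge\beta^w)\U
\bigl((\neg\chi\wedge\gamma^w)\vee(\chi\wedge[\beta\U\gamma])\bigr).
\end{gather*}
We prove the equivalence by induction on $\alpha$, for all $\pi$ and $\rho$. Let
$\pi_k$ be the first clique state of $\pi$. If $k=0$, it follows from
Claim~\ref{clm:pruning}(c).

Suppose $k>0$. If $\alpha$ is $\top$, an atom or $\A\beta$, then $\alpha^-$ is a
state formula and $\pi_0=\rho_0$, so Claim~\ref{clm:pruning}(b) applies. For
$j\le k$ the suffix $\rho^j$ is a $w$-graft of $\pi^j$. This gives the Boolean
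cases and the case of $\X$.

Finally, $\beta\U\gamma$ holds on $\rho$ in $N^-$ iff one of two things happens.
Either $\gamma$ holds at some position $j<k$ and $\beta$ holds before $j$, or
$\beta$ holds before $k$ and $\beta\U\gamma$ holds on $\rho^k$. By the induction
hypothesis and Claim~\ref{clm:pruning}(c), this is what $(\beta\U\gamma)^\dagger$
says on $\pi$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:disguise}]
In this proof, the \emph{profile} of a tame path $\rho$ is the set of subschemata
$\psi$ of $R$ such that $N^-,\rho\models\sigma\psi$. By
Claim~\ref{clm:pruning}(c), a tame path from a clique state has the same profile
as its colour sequence has in $K_n^-$.

\emph{Two similar colours.}
Let $T_i$ be the set of profiles of the paths of $K_n^-$ that start at $i$. There
are at most $2^m$ profiles and $n>2^{2^m}$, so $T_a=T_b$ for some $a\neq b$. Let
$f$ map $a$ to $b$ and fix all other colours, and apply it to sequences letter by
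letter. Then $T_{f(i)}=T_i$ for all $i$. For every colour sequence $c$, the
sequence $f(c)$ avoids $a$ and is therefore a path of $K_n^-$. For each $i$ and
each $\tau\in T_i$, fix a path $w(i,\tau)$ of $K_n^-$ from $i$ with profile
$\tau$.

\emph{The map $\pi\mapsto\pi^\circ$.}
For tame $\pi$ let $\pi^\circ=\pi$. Let $\pi$ be wild, with first clique state
$\pi_k$ of colour $i$, and let $c$ be the colour sequence of $\pi^k$. The profile
$\tau$ of $f(c)$ belongs to $T_{f(i)}=T_i$. Let $\pi^\circ$ be any
$w(i,\tau)$-graft of $\pi$. By Claim~\ref{clm:graft}, its profile does not depend
on which graft we choose. In both cases $\pi^\circ$ starts at $\pi_0$.

\emph{The instantiation $\sigma'$.}
For a formula $\alpha$ over $P$, obtain $\alpha^f$ by replacing each maximal state
subformula $\beta$ with the disjunction of those $\name_i$ for which $\beta$ holds
at $f(i)$ in $K_n^-$. On a path from a clique state with colour sequence $c$, the
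formula $\alpha^f$ holds in $N$ iff $K_n^-,f(c)\models\alpha$. For a profile
$\tau$, let $\theta_\tau$ be the conjunction of $(\sigma\psi)^f$ for $\psi\in\tau$
and of $\neg(\sigma\psi)^f$ for the other subschemata $\psi$. Put
\[
\mathit{entry}_{i,\tau}=\neg\chi\U(\chi\wedge\name_i\wedge\theta_\tau).
\]
A wild path satisfies $\mathit{entry}_{i,\tau}$ for exactly one pair $(i,\tau)$,
namely the pair used to define $\pi^\circ$.

For a state variable or atom variable $x$, let $\sigma'x=(\sigma x)^-$, which has
the right sort. For a formula variable $x$, let
\[
\sigma'x=\bigl(\neg\wild\wedge(\sigma x)^-\bigr)\vee
\Bigl(\wild\wedge\bigvee_{i}\bigvee_{\tau\in T_i}
\bigl(\mathit{entry}_{i,\tau}\wedge(\sigma x)^{w(i,\tau)}\bigr)\Bigr).
\]
These formulas do not depend on $N$.

\emph{The equivalence.}
We show by induction on $\psi$ that, for all paths $\pi$, we have
$N,\pi\models\sigma'\psi$ iff $\psi$ is in the profile of $\pi^\circ$. For
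variables this follows from Claims~\ref{clm:pruning}(b) and~\ref{clm:graft},
together with $\pi^\circ_0=\pi_0$. The Boolean cases are immediate.

For $\A\psi$, the induction hypothesis shows that $N,\pi\models\sigma'\A\psi$ iff
$\psi$ is in the profile of $\rho^\circ$ for every path $\rho$ from $\pi_0$. These
paths $\rho^\circ$ are exactly the tame paths from $\pi_0$. So the condition is
equivalent to $N^-,\pi^\circ\models\sigma\A\psi$.

For $\X$ and $\U$, let $\tau_j$ be the profile of $(\pi^j)^\circ$. By the
induction hypothesis it suffices to check the following, for subschemata of the
displayed forms:
\begin{align}
\X\psi\in\tau_0&\iff\psi\in\tau_1, \label{eq:next}\\
\psi\U\psi'\in\tau_0&\iff
\psi'\in\tau_j\text{ for some $j$ such that }\psi\in\tau_l\text{ for all }l<j.
\label{eq:until}
\end{align}
If $\pi$ is tame, then $\tau_j$ is the profile of $\pi^j$ and both statements
hold. Let $\pi$ be wild, with $k$ and $c$ as above. The definition of the map
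gives two descriptions of the sequence $(\tau_j)$, which overlap at $j=k$:
\begin{itemize}
\item for $j\le k$, the set $\tau_j$ is the profile of $(\pi^\circ)^j$, because
$(\pi^\circ)^j$ and $(\pi^j)^\circ$ are both $w(i,\tau)$-grafts of $\pi^j$;
\item for $j\ge k$, it is the profile of $f(c^{j-k})=f(c)^{j-k}$ in $K_n^-$.
\end{itemize}
So each pair $\tau_j,\tau_{j+1}$ consists of the profiles of a tame path and of
its next suffix. This gives~\eqref{eq:next}. It also gives, for every $j$,
\[
\psi\U\psi'\in\tau_j\iff
\psi'\in\tau_j\text{ or }
\bigl(\psi\in\tau_j\text{ and }\psi\U\psi'\in\tau_{j+1}\bigr).
\]
The right-to-left direction of~\eqref{eq:until} follows by applying this
repeatedly. For the other direction, apply it until either $\psi'$ is found or
position $k$ is reached with $\psi\U\psi'\in\tau_k$. In the latter case
$\sigma(\psi\U\psi')$ holds on the path $f(c)$ of $K_n^-$, which supplies the
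required position.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Let $\sigma$ be the given instantiation, and take $\sigma'$ from
Claim~\ref{clm:disguise}. Let $\psi$ be a premise of $R$. For every standard $N$
and every path $\pi$ we have $N^-,\pi^\circ\models\sigma\psi$, and hence
$N,\pi\models\sigma'\psi$. So all premises are valid under $\sigma'$. By
admissibility, the conclusion $\psi_0$ is valid under $\sigma'$ as well. If $\pi$
is a path of $N^-$, then $\pi^\circ=\pi$, and the claim gives
$N^-,\pi\models\sigma\psi_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that such a calculus derives $\Lambda_n$ with $n>2^{2^m}$. Let $P$ be the
finite set of atoms that occur in the derivation. By Theorem~\ref{thm:sound} and
induction on the derivation, $\Lambda_n$ holds on all paths of all pruned
structures.

All states of $K_n$ are clique states, so its pruning is $K_n^-$. There every
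state satisfies each $\E\X q_i$, but no path satisfies all of the formulas
$\G\F q_i$. Hence $\Lambda_n$ fails in $K_n^-$, a contradiction.

On the other hand, $\Lambda_n$ is valid. Under its antecedent, we can move to
successors that satisfy $q_1,\dots,q_n,q_1,\dots$ in turn. A finite calculus that
derives exactly the valid formulas would have admissible rules of bounded size and
would derive every $\Lambda_n$. So there is no such calculus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atl}]
We describe the changes to the preceding proofs. Put
\[
\chi=\coal{\emptyset}\G\Bigl(\bigl(\textstyle\bigvee_i\name_i\bigr)\wedge
\bigwedge_i\coal{\{1\}}\X\,\name_i\Bigr).
\]
Successors of clique states are again clique states. From a clique state, agent
$1$ can force any colour sequence that starts with its colour, whatever the other
agents do. Define wild paths, tame paths and grafts as before, and set
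\[
(\coal{C}\alpha)^-=
\begin{cases}
\coal{C}(\neg\wild\wedge\alpha^-)&\text{if }1\in C,\\
\coal{C}(\neg\wild\to\alpha^-)&\text{if }1\notin C.
\end{cases}
\]
We now take Claim~\ref{clm:pruning}(b) as the definition of
$N^-,\pi\models\alpha$ for tame $\pi$. We regard $K_n$ as the game structure in
which agent $1$ picks the next state and the other agents have one action each.

Claim~\ref{clm:pruning}(c) follows by the same induction. Indeed, by the forcing
property, $\coal{C}\alpha$ holds in $N^-$ at a clique state of colour $i$ iff
$\alpha$ holds along some tame colour sequence from $i$ (when $1\in C$), or along
every such sequence (when $1\notin C$). The proof of Claim~\ref{clm:graft} is
unchanged, with $\coal{C}$ in place of $\A$.

In Claim~\ref{clm:disguise}, only the quantifier case is new. Call a path $\rho$
\emph{good} if $\psi$ is in the profile of $\rho^\circ$. By the induction
hypothesis, $\sigma'\coal{C}\psi$ holds in $N$ iff $C$ can force a good outcome.

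Suppose $1\in C$. We must show that $C$ can force a good outcome iff it can force
a tame good outcome. One direction is trivial. For the other, take strategies that
force a good outcome, and follow them until the play first reaches a clique state,
with history $H$. Choose an outcome $\rho$ of the original strategies that extends
$H$. The tame path $\rho^\circ$ also extends $H$. From now on let agent $1$ force
the colours of $\rho^\circ$. By Claim~\ref{clm:graft}, every resulting play has
the profile of $\rho^\circ$, so it is tame and good. Plays that never reach a
clique state are tame outcomes of the original strategies, so they are good too.

Suppose $1\notin C$. We must show that if all tame outcomes of some strategies for
$C$ are good, then all their outcomes are good. Let $\rho$ be a wild outcome. The
other agents can follow $\rho$ up to its first clique state, after which agent $1$
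can force the colours of $\rho^\circ$. This yields a tame outcome, which has the
profile of $\rho^\circ$ by Claim~\ref{clm:graft}. So $\rho$ is good.

The proofs of Theorems~\ref{thm:sound} and~\ref{thm:main} now apply as they
stand. The formula $\Lambda_n$ is valid because the coalition of all agents can
force any path, and it fails in $K_n^-$ because that coalition contains agent $1$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:splice}]
(a) We use induction on subformulas. The letter of a state is the nonempty set of
the types of the paths from it. So an atom is true at the state iff it belongs to
all these types, and $\A\psi$ is true iff $\psi$ belongs to all of them.

(b) For a letter $t$ and a word $z$, the type $\tp(tz)$ is determined by $t$ and
$\tp(z)$. This follows by induction on subformulas, unfolding $\X$ and $\U$ once.

Let $\pi$ be the path with word $uw$, and let $j$ be the length of $u$. Since $w'$
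is coherent, $\tp(w')\in w'_0=w_0$. So some path $\rho$ from $\pi_j$ has a word
$z$ with $\tp(z)=\tp(w')$. By fusion and (a), the word $uz$ is coherent. By the
previous paragraph, $\tp(u'w')=\tp(u'z)$ for every suffix $u'$ of $u$. Thus $uw'$
meets the coherence condition at the positions of $u$. It meets it at the other
positions because $w'$ is coherent.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:tree}]
Fix a winning strategy. We define a standard structure whose states are the finite
sequences $H$ of completed rounds that follow the strategy. We write a round as
$(\tau,w,j)$, and label $H$ with the letter from which the next round starts. An
atom of $\varphi$ is true at $H$ if it belongs to all types in the label. There
are two kinds of transitions:
\[
H\to H\cdot(\tau,w,1)\quad\text{(switching)},\qquad
H\cdot(\tau,w,j)\to H\cdot(\tau,w,j+1)\quad\text{(continuing)}.
\]
There is one switching transition for each $\tau$ in the label of $H$, with $w$
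the answer of the strategy. Every state has a successor, and every state is
reachable from the empty sequence, which we call the root.

Consider the labels along a path from the root. If the path switches infinitely
often, they form the output of a play that follows the strategy, so they are
coherent. Otherwise they form a word $u_1\cdots u_lw$. Here $w$ is the word of a
path of $M$. Each $u_i$ is a prefix of the word of a path of $M$, in which it is
followed by the first letter of $u_{i+1}\cdots u_lw$. Applying
Claim~\ref{clm:splice}(b) from right to left shows that this word is coherent too.
Suffixes of coherent words are coherent, so the labels along every path are
coherent.

It follows that every path from $H$ carries a word whose type is in the label of
$H$. Conversely, each $\tau$ in the label of $H$ arises in this way, from the path
that switches to $(\tau,w,1)$ and then continues forever. By induction on
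subformulas, a subformula of $\varphi$ therefore holds on a path iff it belongs to
the type of the word of its labels. The label of the root is the letter of $s_0$,
which contains a type that contains $\varphi$. So $\varphi$ holds on some path.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:builder}]
Let $d$ be the quantifier rank of a sentence that defines coherence, and write
$[u]$ for the $d$-equivalence class of a nonempty finite word $u$. By (W2),
whether $u_0u_1\cdots$ is coherent depends only on $[u_0],[u_1],\dots$. We call
such a sequence of classes coherent or incoherent accordingly.

\emph{The set $\Gamma_\varphi$.}
For a letter $t$, let $\lambda_t$ be the state formula saying that the current
state has letter $t$. For a loop language $L$ over the letters and a state formula
$\beta$, write $\langle L\rangle\beta$ for $\E\,\step_L(\E\bar\alpha,\beta)$,
where $\bar\alpha$ lists the formulas $\alpha_\tau$. Define
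\[
\delta_{L,t}=\lambda_t\wedge\langle L\rangle\lambda_t,\qquad
\gamma_{L,t}=\delta_{L,t}\wedge
\neg\langle L\rangle(\lambda_t\wedge\neg\delta_{L,t}).
\]
Let $\Gamma_\varphi$ contain the instance of $\LC_L$ with $\bar x:=\bar\alpha$ and
$y:=\gamma_{L,t}$, for every letter $t$ and every loop language $L$ that is a
union of $d$-equivalence classes. This set is finite and depends only on
$\varphi$. Assume that it holds at all states of $M$. Note that $\E\gamma_{L,t}$ is
equivalent to $\gamma_{L,t}$, which is a state formula.

\emph{A finite game.}
Modify the unravelling game as follows. Instead of a word $w$, Builder plays the
set $\{([w_0\cdots w_{j-1}],w_j):j\ge1\}$, and Pathfinder picks one of its
elements. Builder wins if the resulting sequence of classes is coherent. This game
is played on a finite graph. Its winning condition is $\omega$-regular, being the
inverse image of coherence under a choice of representatives. A winning strategy
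for Builder in it gives one in the original game. So by (W4), it suffices to show
that Pathfinder has no winning strategy with finite memory.

Suppose that there is one. It determines a finite graph. The nodes $v$ are the
pairs of a memory state and a letter $t(v)$ that can occur at the start of a
round. The initial node $v_0$ has the letter of $s_0$. There is an edge from $v$
to $v'$ labelled $e$ if some round that follows the strategy leads from $v$ to
$v'$ and outputs the class $e$.

Say that a state $s$ \emph{reaches $s'$ by $u$} if some path $\pi$ of $M$ has
$\pi_0=s$ and $\pi_j=s'$ with $j\ge1$, where $u$ is the word of
$\pi_0\cdots\pi_{j-1}$. The graph has two properties.
\begin{enumerate}
\item[(i)] The labels along every infinite walk from $v_0$ are incoherent. This
holds because the strategy is winning.
\item[(ii)] If a state $s$ has letter $t(v)$, then for some edge from $v$ to a
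node $v'$, labelled $e$, the state $s$ reaches a state with letter $t(v')$ by a
word of class $e$. To see this, let Builder answer the type named at $v$ with a
path from $s$ of that type.
\end{enumerate}

\emph{Finding a loop language.}
Let $L_{v,v'}$ be the set of words that are $d$-equivalent to $u_1\cdots u_l$ for
some walk from $v$ to $v'$ with labels $[u_1],\dots,[u_l]$, where $l\ge1$. By (W2),
$L_{v,v'}L_{v',v''}\subseteq L_{v,v''}$. In particular, $L_{v,v}$ is a loop
language and a union of classes.

Consider the pairs $(s,v)$ in which $s$ has letter $t(v)$. Write
$(s,v)\Rightarrow(s',v')$ if $s$ reaches $s'$ by a word of $L_{v,v'}$. This
relation is transitive by fusion, and every pair has a successor by (ii). So the
finite set
\[
Z(s,v)=\{v':(s,v)\Rightarrow(s',v')\text{ for some }s'\}
\]
is nonempty, and it can only shrink along $\Rightarrow$. Among the successors of
$(s_0,v_0)$, choose $(s_1,v_1)$ with $Z(s_1,v_1)$ minimal under inclusion. Then
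all successors of $(s_1,v_1)$ have the same set $Z$. Choose one of them,
$(s_2,v)$. We have $v\in Z(s_1,v_1)$, so $v$ belongs to the set $Z$ of every
successor of $(s_1,v_1)$.

Put $L=L_{v,v}$ and $t=t(v)$. A state $s$ satisfies $\delta_{L,t}$ iff it has
letter $t$ and $v\in Z(s,v)$. It satisfies $\gamma_{L,t}$ iff, in addition, every
$s'$ with $(s,v)\Rightarrow(s',v)$ satisfies $\delta_{L,t}$. Hence $s_2$ satisfies
$\gamma_{L,t}$.

Moreover, $\gamma_{L,t}\to\langle L\rangle\gamma_{L,t}$ holds at every state.
Indeed, if $s$ satisfies $\gamma_{L,t}$, then $(s,v)\Rightarrow(s',v)$ for some
$s'$. This $s'$ satisfies $\delta_{L,t}$. By transitivity, so does every $s''$
with $(s',v)\Rightarrow(s'',v)$. Thus $s'$ satisfies $\gamma_{L,t}$.

\emph{The contradiction.}
The instance of $\LC_L$ in $\Gamma_\varphi$ now gives a path of $M$ from $s_2$
whose word is in $L^\omega$. Since $(s_0,v_0)\Rightarrow(s_2,v)$, fusion gives a
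path of $M$ from $s_0$ whose word is in $L_{v_0,v}L^\omega$. By (W2), this word is
$d$-equivalent to a concatenation of representatives of the labels along an
infinite walk from $v_0$. By (i) it is incoherent, which contradicts
Claim~\ref{clm:splice}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
For soundness it is enough to check $\LC_L$, since the rules of $\Base$ are
admissible. Suppose that the antecedent of an instance holds at a state of a
standard structure. From every reachable state that satisfies $\E y$, some
nonempty segment spells a word of $L$ and leads to another such state.
Concatenating infinitely many of these segments gives a path that spells a word
of $L^\omega$.

For completeness, let $\alpha$ be a formula that is not derivable in $\Full$, and
put $\varphi=\neg\alpha$. By generalization, $\Full$ derives
$\A\G\bigwedge\Gamma_\varphi$. Hence $\Base$ does not derive
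$\A\G\bigwedge\Gamma_\varphi\to\alpha$. By Theorem~\ref{thm:stirling}, some path
of a weak structure satisfies both $\varphi$ and $\A\G\bigwedge\Gamma_\varphi$.
Let $s_0$ be its first state.

Restrict the structure to the states that occur on paths from $s_0$. By fusion,
all paths from these states stay among them, so we obtain a weak structure $M$ and
no truth value changes. The members of $\Gamma_\varphi$ are state formulas, and
they hold at all states of $M$. By Claim~\ref{clm:builder}, Builder wins the
unravelling game. By Claim~\ref{clm:tree}, $\varphi$ holds on a path of a standard
structure. Therefore $\alpha$ is not valid.
\end{proof}

\end{document}
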